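\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Var}{Var}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Statistical stability under numerical truncation]{Statistical stability under numerical truncation for the logistic family and other chaotic one-dimensional maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that most rounded orbits of almost every logistic map have the correct time averages forever, when the rounding is done in a random smooth coordinate. The coordinate is drawn once and may be $C^\infty$ and close to the standard one. The computation itself is deterministic. At the chaotic parameters, the number of grid points with wrong statistics stays bounded in probability as the mesh tends to zero. The result holds for a general class of interval and circle maps with critical points. The proof cuts computed orbits at the first additive resonance of their rounding errors, and describes the basins of short cycles by a branching process.
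\end{abstract}

\maketitle

\section{Introduction}

A computer that iterates a chaotic map soon leaves the true orbit, and it eventually falls into a cycle. The histogram it produces is nevertheless taken for the physical measure of the system. In this article we justify this practice for the most familiar example, the logistic family
\[
f_a(x)=ax(1-x),
\]
provided that the coordinate used for the computation is typical.

\medskip

We model the computer by the \emph{spatial discretization} $P_N\circ f$, where $P_N(x)=\lfloor Nx\rfloor/N$. Galatolo and Sorrentino \cite{GS} proved that if $f$ is a smooth circle diffeomorphism with irrational rotation number, then all invariant measures of its discretizations converge to the invariant measure of $f$, with a rate in the Diophantine case (see also \cite{Mi}). Their argument rests on unique ergodicity, and they point to the reliability of such simulations in general as a largely open problem.

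For chaotic maps the problem was set out by Lanford \cite{La}. G\'ora and Boyarsky \cite{GB} obtain the absolutely continuous measure if some computed orbit fills a fixed proportion of the grid. This hypothesis fails for generic expanding maps \cite{Gu2}. Over a \emph{fixed} number of steps, rounding errors are known to equidistribute \cite{VKD,Fl}, and their effect on the statistics of expanding maps was computed by Guih\'eneuf and Monge \cite{GM}. These authors ask whether the long-time averages of the discretizations of a generic smooth expanding map converge to the physical measure. For $C^1$ generic systems there are negative results \cite{Gu1}.

With critical points the difficulty is visible in practice. Lanford observed that a substantial fraction of the computed orbits of the full quadratic map have the wrong long-term behavior; see \cite{DV} for a model of this collapse, and \cite{AC,VP} for recent experiments. Stability under \emph{independent} noise is classical \cite{BY,BV}, but rounding errors are a function of the state, so those theorems do not apply. We know of no earlier theorem giving the long-time statistics of rounded orbits for a positive measure set of chaotic logistic maps.

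\medskip

We fix the map and discretize it in a random smooth coordinate $H$, which does not depend on $N$. Our results are the following.

\begin{enumerate}
\item Consider an interval or circle map with quadratic critical points, positive Lyapunov exponents and typical critical orbits. With high probability, \emph{every} long computed cycle is close to an absolutely continuous invariant measure. So is every computed orbit that runs for $(\log N)^2$ steps without repeating; see Theorem \ref{long}.

\item Under one further assumption, short cycles attract only boundedly many grid points. All other initial conditions then have correct averages on every time window of length at least $(\log N)^3$, however late; see Theorem \ref{all}. This covers all $C^2$ expanding circle maps.

\item Almost every logistic map is statistically stable under discretization in this sense; see Theorem \ref{logistic}.
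\end{enumerate}

Some assumption on the coordinate is needed in items 1 and 2: the doubling map sends the whole grid of order $2^k$ to $0$ in $k$ steps. We do not treat the logistic family in the standard coordinate itself. Our statements concern time averages, and for infinite times the convergence is in probability with respect to $H$.

\medskip

Let us comment on the method. The rounding error near $y$ is governed by the phase $NH(y)\bmod 1$. Since $H$ is smooth, nearby phases are not independent. This matters most at a critical point, because every close approach is followed by nearly the same stretch of orbit. However, the phases behave as if they were independent as long as the points satisfy no approximate linear relation with small integer coefficients. We call such a relation a \emph{resonance}, and we cut the computed orbit whenever a first resonance appears.

Before the cut, a given itinerary is followed with probability at most about the inverse of the expansion along it. At the cut, the relation determines the position up to a few grid points, so there is no sum over $N$ possible positions. A measure that is not absolutely continuous has entropy below its Lyapunov exponent, and hence has too few itineraries to be observed.

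Several ingredients are borrowed. The use of the entropy formula to identify a limit measure is familiar from zero-noise limits \cite{CY}. Bound periods are due to Benedicks and Carleson \cite{BC}. Our selection of expanding times is a form of Pliss' lemma, and non-resonant sets are a variant of the dissociated sets of harmonic analysis. Branching processes for the preimages of a discretization appear in \cite{DV,Gu2}.

\medskip

\noindent\textbf{Organization of the article.} Section \ref{sec:setting} introduces the maps and the coordinates. Long orbits are studied in Section \ref{sec:long} and short cycles in Section \ref{sec:short}. Section \ref{sec:log} contains the application to the logistic family.

\section{Discretizations in random coordinates}\label{sec:setting}

\subsection{The maps}
Let $X$ be $\mathbb S^1=\mathbb R/\ZZ$ or a closed arc of it. Let $f:X\to\operatorname{int}X$ be a $C^2$ map whose critical set $\Crit\subset\operatorname{int}X$ is finite, with $f''\neq0$ on $\Crit$. Fix $M\ge\max(e,\sup|f'|)$. For a critical value $v$ we write $v_j=f^j(v)$. We assume:

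\begin{itemize}
\item[(A1)] There is $\lambda>0$ such that $\int\log|f'|\,d\nu\ge\lambda$ for every invariant probability $\nu$.
\item[(A2)] For each critical value $v$, the measures $\frac1n\sum_{j<n}\delta_{v_j}$ converge to a measure $\mu_v$ without atoms, and $\frac1n\log|Df^n(v)|\to\lambda_v:=\int\log|f'|\,d\mu_v$.
\end{itemize}

By (A2), $\log|f'(v_j)|=o(j)$, and $\log|f'|$ is uniformly integrable for these empirical measures. The orbit of $v$ contains no critical point and no periodic point. In particular the critical points of every iterate of $f$ are nondegenerate.

An \emph{acip} is an absolutely continuous invariant probability. As in \cite{GS}, $\|\nu\|_W$ is the supremum of $|\int\varphi\,d\nu|$ over $1$-Lipschitz functions bounded by $1$. A finite sequence of points is \emph{$\eta$-wrong} if its empirical measure is at $\|\cdot\|_W$-distance at least $\eta$ from every acip.

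\subsection{The coordinates}

\begin{definition}
A \emph{random coordinate} is $H=H_0+G$, where $H_0$ is an orientation preserving $C^2$ diffeomorphism of $\mathbb S^1$ and
\[
G(x)=\sum_{n\ge0}\alpha_n\,(g_n\cos2\pi nx+g_n'\sin2\pi nx).
\]
Here $g_n,g'_n$ are independent standard Gaussians, $\alpha_n>0$ and $\sum n^2\alpha_n<\infty$. Given a nondecreasing unbounded function $\omega$, the coordinate is \emph{$\omega$-admissible} if $\alpha_n\ge n^{-\omega(n)}$ for all large $n$.
\end{definition}

Whatever $\omega$ is, every power law $\alpha_n=c(1+n)^{-r}$ with $r>3$ is admissible. So are laws that make $G$ almost surely $C^\infty$, and as small as we wish with high probability. The event $H'>0$ has positive probability. All events about discretizations are understood to include it; equivalently, for our theorems, one may condition on it.

The discretization of $HfH^{-1}$, read in the original coordinate, is the map
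\[
F_N=H^{-1}\circ P_N\circ H\circ f\qquad\text{of the grid}\qquad \Gamma_N=X\cap H^{-1}(\tfrac1N\ZZ/\ZZ).
\]
It maps $\Gamma_N$ to itself for large $N$. A finite orbit of $F_N$ is \emph{simple} if its points are distinct. For $\kappa\ge2$ put
\[
\cK_\kappa=\{H:\ \kappa^{-1}\le H'\le\kappa,\ |H''|\le\kappa\},\qquad \rho=\kappa/N .
\]
A \emph{pseudo-orbit} is a sequence with $\dist(x_{i+1},f(x_i))\le\rho$. If $H\in\cK_\kappa$, the orbits of $F_N$ are pseudo-orbits. The sets $\cK_\kappa$ exhaust the event $H'>0$.

\section{Statistical stability of long computed orbits}\label{sec:long}

\subsection{Qualitative and quantitative statements}

\begin{theorem}[Long computed orbits]\label{long}
Let $f$ satisfy {\rm(A1)} and {\rm(A2)}. There is a nondecreasing unbounded $\omega$ such that, for every $\omega$-admissible random coordinate and every $\eta>0$:
\begin{enumerate}
\item[(i)] $\displaystyle\lim_{\Lambda\to\infty}\sup_N\PP(F_N\text{ has an $\eta$-wrong cycle of length}\ge\Lambda)=0$.
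\item[(ii)] The probability that $F_N$ has an $\eta$-wrong simple orbit of length at least $(\log N)^2$ tends to $0$. Almost surely this happens for only finitely many $N$ of the form $2^k$ or $10^k$.
\end{enumerate}
\end{theorem}

We deduce this from a quantitative estimate. Fix a Gevrey function $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, such that the Fourier transforms of $\chi(y)$ and $y\chi(y)$ are $O(e^{-|\xi|^{1/2}})$. For $h=2^{-j}\le1/8$ and $z\in h\ZZ/\ZZ$, define functions on the circle by
\[
\chi_{h,z}(y)=\chi\big((y-z)/h\big),\qquad \psi_{h,z}(y)=(y-z)\chi_{h,z}(y).
\]
Put $\|\psi\|_\alpha^2=4\sum_{n\ge0}|\hat\psi(n)|^2\alpha_n^{-2}$. The Cauchy--Schwarz inequality in Fourier series gives
\begin{equation}\label{CS}
\Big|\sum_i k_i\psi(x_i)\Big|\le\|\psi\|_\alpha\Var\Big(\sum_i k_iG(x_i)\Big)^{1/2}.
\end{equation}

\begin{proposition}\label{main}
Given $s\ge1$, $\kappa\ge2$ and $\eta>0$, there is $C$ with the following property. Let $\Lambda\ge C$ and suppose that
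\begin{equation}\label{law}
\|\chi_{h,z}\|_\alpha,\ \|\psi_{h,z}\|_\alpha\le h^{-s}\qquad\text{whenever }h\ge M^{-\Lambda}.
\end{equation}
Put $\Lambda_*=\min(\Lambda,\log N)$. Then the probability that $H\in\cK_\kappa$ and $F_N$ has an $\eta$-wrong cycle with length in $[\Lambda,2\Lambda)$ is at most $C\Lambda_*^{9/10}/\Lambda$. If $\Lambda\ge C\log N$, the same holds for simple orbits.
\end{proposition}

The proof takes up Subsections \ref{ss:sym}--\ref{ss:end}. We may assume $N\ge\Lambda$, so both numbers are large. The probabilities at distance at least $\eta$ from all acips form a compact set. It is therefore enough to find a neighborhood $\cU$ of each such measure $\nu$, and to prove the bound for orbits with empirical measure in $\cU$.

The empirical measure $\nu'$ of a pseudo-orbit of length $n$ satisfies $\|f_*\nu'-\nu'\|_W\le\rho+2/n$. This settles the case where $\nu$ is not invariant. \emph{From now on $\nu$ is invariant and not absolutely continuous.}

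We shall choose parameters in the order
\[
\eps,\quad L,\quad B,\quad Q,\quad r_0,\quad m_0,\quad R_0 .
\]
Each depends on $f,\nu,s,\kappa$ and on the previous ones; $\eps$ and $r_0$ are small and the others are large. Constants $C,c$ may depend on all of them, and constants $C_L,c_L$ on those up to $L$. No constant depends on $N$, on $\Lambda$, on the orbit or on the law of $H$.

\subsection{Symbols}\label{ss:sym}

An ergodic measure with positive exponent has entropy at most its exponent, by Ruelle's inequality. Equality implies that it is absolutely continuous \cite{Le,Do}. By ergodic decomposition, $h(\nu)<\int\log|f'|\,d\nu$.

Take a finite partition of $X$ into intervals on which $f$ is injective, with lengths and images shorter than $1/2$, whose endpoints are not atoms of $\nu$. Let $Z_L(x)$ be the cylinder of length $L$ containing $x$. It is an interval on which $f^L$ is injective. Put
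\[
S(x)=\log|Df^L(x)|,\qquad D(x)=\max_{0\le i\le j\le L}\big(-\log|Df^{j-i}(f^ix)|\big)\in[0,\infty].
\]
By the Shannon--McMillan--Breiman and Birkhoff theorems, there is $\gamma>0$ such that for all large $L$ the open set
\[
\cT=\{x\in\operatorname{int}Z_L(x):\ -\log\nu(Z_L(x))<S(x)-\gamma L\}
\]
has $\nu(\cT)>\gamma$. Set
\[
\theta=\frac{\lambda}{12s\log M},\qquad\gamma'=\min\Big(\gamma,\frac{\theta\lambda}4\Big),\qquad
\eps=\min\Big(\frac{\gamma\gamma'}{24},\frac{\lambda}{1000\log M}\Big).
\]
We collect the errors due to non-uniformity in the function
\[
\pi=\eps L+2D+(L\log M)1_{\cB},\qquad \cB=\{D\ge\eps L-2\}\cup\{S\le\lambda L/2+1\}.
\]
The set $\cB$ is closed, so $\pi$ is upper semicontinuous. For any invariant measure, (A1) and Birkhoff's theorem show that $D/L\to0$ almost everywhere and in $L^1$, and that the measure of $\cB$ tends to $0$. So for large $L$,
\begin{equation}\label{pi}
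\int\pi\,d\nu\le2\eps L,\qquad\int\pi\,d\mu_v\le2\eps L\quad\text{for every critical value }v.
\end{equation}

Call a dyadic subinterval $J$ of $X$ \emph{regular} if, for $0\le i\le L$, the function $\log|Df^i|$ oscillates by at most $1$ on $J$ and $|J|\sup_J|Df^i|\le1/4$. The maximal regular intervals partition $X\setminus\Crit(f^L)$. The one containing $x$ satisfies
\begin{equation}\label{size}
|J|\ge c_fL^{-1}e^{-S(x)-2D(x)}\ge c_L\dist(x,\Crit(f^L)),
\end{equation}
where $c_f$ depends only on $f$. Indeed $|Df^i(x)|\le e^{S(x)+D(x)}$ and $|f'(f^ix)|\ge e^{-D(x)}$. If $|y-x|\le2c_fL^{-1}e^{-S(x)-2D(x)}$, induction on $i$ gives $f'(f^iy)/f'(f^ix)=1+O(c_f/L)$, and the first inequality follows. For the second, use $D\le L\log M-S$ and the nondegeneracy of the critical points of $f^L$. (The distance to an empty set is taken to be $1$.) By \eqref{size} there are at most $C_L$ maximal regular intervals of each length.

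If $x$ is within $\rho^{1/2}$ of a point of $\Crit(f^L)$, its \emph{symbol} $J(x)$ is the ball of radius $\rho^{1/2}$ about that point, and is called \emph{central}. Otherwise $J(x)$ is the maximal regular interval containing $x$. A regular symbol is \emph{good} if $D\le\eps L$ and $S\ge\lambda L/2$ on it. There are finitely many good symbols, and a regular symbol not contained in $\cB$ is good.

We attach two numbers to each symbol. Its \emph{expansion} is
\[
\sigma(J)=\begin{cases}\inf_JS-2&\text{if $J$ is good},\\ \inf_JS-2-L\log M&\text{if $J$ is regular and not good},\\ \frac12\log\rho-1&\text{if $J$ is central}.\end{cases}
\]
Only good symbols have $\sigma>0$. The \emph{code length} $\ell(J)$ of a regular symbol is given by
\[
8e^{-\ell(J)}=|J|+|J|\sup_{x\in J}e^{S(x)}\nu(Z_L(x))+c_L|J|^{1/100}.
\]
The middle terms sum to at most $2$, since $\sum|J|\sup_Je^S\le e|f^LZ|+\frac12$ when $J$ runs over the intervals meeting a cylinder $Z$. We choose $c_L$ so that the last terms sum to at most $1$, and we give the central symbols a large code length $C_L$. Then
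\begin{equation}\label{kraft}
\sum_Je^{-\ell(J)}\le1 .
\end{equation}

Finally, put $w=e^{2\eps L}\rho$. The \emph{depth} of $x$ is $R(x)=-\log\max(\dist(x,\Crit),\rho^{1/2})$. For two pseudo-orbits we write $\delta_i=\max(w,\dist(x_i,x'_i))$.

\begin{lemma}\label{sym}
Let $(x_i)$ and $(x_i')$ be pseudo-orbits and $J=J(x_0)$.
\begin{enumerate}
\item[(a)] If $J(x_0')=J$, then $\delta_0\le\max(w,e^{-\sigma(J)-1}\delta_L)$. If moreover $J$ is good, then $C_L^{-1}\delta_0\le\delta_i\le C_L\delta_0$ for $0\le i\le L$.
\item[(b)] If $J$ is regular, then at the point $x_0$
\[
\sigma(J)\ge S-\pi,\qquad S\ge\lambda L/2-\pi,\qquad\ell(J)\le S+\pi-\gamma L1_{\cT}.
\]
\item[(c)] In all cases $\sigma(J)-\ell(J)\ge-1.01\max_{i<L}R(x_i)-C_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $J$ is central, use $\dist(x_0,x_0')\le2\rho^{1/2}\le\rho^{-1/2}w$. If $J$ is regular, $f^L$ expands distances in $J$ by at least $A=\inf_Je^S$, and $\dist(x_i,f^ix_0)\le M^L\rho$ for $i\le L$. This suffices when $J$ is not good. It also gives the second assertion, since $|Df^i|\ge e^{-\eps L}$ on a good symbol. When $J$ is good we have the better estimate
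\[
\dist(x_L,f^Lx_0)\le\rho\sum_{i=1}^L|Df^{L-i}(f^ix_0)|+C_L\rho^2\le\rho\,(eLe^{\eps L}A+1)\le Aw/4 .
\]
Hence $\dist(x_0,x_0')\le\delta_L/A+w/2\le\max(w,2\delta_L/A)$.

(b) The first two inequalities follow from the definitions and $S\ge-D$. For the third, insert the first bound of \eqref{size} into the first term defining $\ell$, or into the second term if $x_0\in\cT$.

(c) Let $R$ be the maximum in the statement and $\Delta=\dist(x_0,\Crit(f^L))$. Some $x_i$ with $i<L$ is within $M^L(\Delta+\rho)$ of $\Crit$, so $\max(\Delta,\rho^{1/2})\ge c_Le^{-R}$. This gives $\sigma\ge-R-C_L$ and, by \eqref{size}, $\ell\le R/100+C_L$.
\end{proof}

\subsection{Passages near periodic and critical points}\label{ss:pass}

Let $\Pi$ be the set of periodic points of period at most $Q$, and $d(x)=\dist(x,\Pi)$. By (A1) these points are repelling. So $\Pi$ is finite, and for some $c_Q\in(0,1]$
\begin{equation}\label{per}
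\dist(f^jx,x)\ge c_Q\,d(x)\qquad(1\le j\le Q).
\end{equation}
Choose $r_0$ so small that the following hold. Each ball $B(p,r_0)$, $p\in\Pi$, stays away from $\Crit(f^L)$ and meets at most two symbols. On it $|f'|\ge e^{-\lambda/2}|f'(p)|$. These balls are far apart compared with $Mr_0$, so that a pseudo-orbit staying in $\{d\le r_0\}$ follows one periodic orbit. Finally $\mu_v\{d\le r_0\}<\eps$ for all critical values $v$.

If two pseudo-orbits stay within $r_0$ of the same orbit in $\Pi$, in phase, from time $i$ to time $j$, the mean value theorem gives
\begin{equation}\label{contr}
\dist(x_i,x_i')\le Ce^{-\lambda(j-i)/2}\dist(x_j,x_j')+C\rho .
\end{equation}
The first constant may be omitted when $j-i$ is a multiple of the period.

A \emph{visit} is a maximal time interval on which $d(x_i)\le r_0$. It is \emph{long} if its length $m$ is at least $m_0$. The last $\lfloor\theta m\rfloor$ times of a long visit are \emph{late}, and the others are \emph{early}. Since $d(x_{i+l})\le M^l(d(x_i)+\rho)$,
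\begin{equation}\label{exit}
d(x_i)\ge r_0M^{-l}-\rho\qquad\text{if }d(x_{i+l})>r_0 .
\end{equation}

A time $i$ is \emph{deep} if $R=R(x_i)\ge R_0$. In that case let $v$ be the image of the nearby critical point, and put $b=\lfloor3R/(2\lambda_v)\rfloor$. The first deep time $i$ starts a \emph{bound period} $(i,i+b]$. The first deep time after $i+b$ starts the next one, and so on.

\begin{lemma}\label{bound}
Let $R_0$ be large and let $(x_i)$ be a pseudo-orbit with $R=R(x_0)\ge R_0$. For $1\le i\le b$, we have $R(x_i)<R$, and the symbol $J(x_i)$ is regular and either contains $v_{i-1}$ or is adjacent to the regular symbol that does. Moreover
\[
\sum_{i=1}^bS(x_i)\ge1.49\,RL,\qquad\sum_{i=1}^b\pi(x_i)\le3\eps Lb,\qquad\#\{1\le i\le b:d(x_i)\le r_0\}\le\eps b .
\]
\end{lemma}

\begin{proof}
Error terms refer to $R\to\infty$ and are uniform in $j\le b+L$. Put $d_j=\dist(x_{j+1},v_j)$. Then $\rho\le e^{-2R}$, $d_0=O(e^{-2R})$, $|f'(v_j)|\ge e^{-o(R)}$ and $d_{j+1}\le(|f'(v_j)|+O(d_j))d_j+\rho$. As long as the earlier distances are below $e^{-R/3}$, we get
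\[
d_j\le2|Df^j(v)|\Big(d_0+\rho\sum_{i\ge1}|Df^i(v)|^{-1}\Big)\le e^{-R/2+o(R)} .
\]
By induction this holds for all $j\le b+L$. On the ball $B(v_j,e^{-R/3})$ the functions $S$ and $D$ are $o(R)$ and vary by $o(1)$. With \eqref{size}, this proves the first assertion.

By (A2), $\sum_{j<b}S(v_j)=L\lambda_vb+o(R)$. The averages of $D(v_j)$ tend to $\int D\,d\mu_v$, by uniform integrability. The empirical measure of $x_1,\dots,x_b$ tends to $\mu_v$, and the sets $\cB$ and $\{d\le r_0\}$ are closed. The three inequalities follow from \eqref{pi} and the choice of $r_0$.
\end{proof}

There is $\pi_0$, independent of $N$, such that $\pi(x_0)\le\pi_0$ whenever none of the times $0,\dots,L-1$ is deep. We can now define the neighborhood of $\nu$:
\[
\cU=\Big\{\nu':\ \nu'(\cT)>\gamma,\ \int\min(\pi,\pi_0)\,d\nu'<3\eps L\Big\}.
\]

\subsection{Expansion exceeds code length}\label{ss:bal}

Suppose that $H\in\cK_\kappa$ and that $F_N$ has a cycle or simple orbit as in Proposition \ref{main}, with empirical measure in $\cU$. If it is a cycle, run around it many times. In both cases we get an orbit $x_0,\dots,x_n$ with $n/\log N$ large, in which each point occurs at most $1+n/\Lambda$ times.

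Its visits have length
\begin{equation}\label{mstar}
m\le\min(2\Lambda,3\lambda^{-1}\log N).
\end{equation}
Indeed, by \eqref{contr} we have $d(x_i)\le C\rho$ at all but the last $2\lambda^{-1}\log N$ times of a visit. Only boundedly many grid points satisfy this inequality, while any $\Lambda$ consecutive points of the orbit are distinct. This gives the second bound. It also shows that a visit cannot contain a whole cycle, which gives the first.

The bound periods, as far as they lie in $[0,n]$, have length at most $C\Lambda_*$. Indeed $b\le C\log N$, and by Lemma \ref{bound} an orbit cannot return during a bound period to the point that started it. After deleting $O(\log N)$ final points, we may assume $d(x_n)>r_0$.

The \emph{block} at time $i\le n-L$ is $[i,i+L)$, and its symbol is $J(x_i)$. A block is
\begin{itemize}
\item \emph{periodic} if it is contained in a long visit;
\item \emph{bound} if it is not periodic and $i$ lies in a bound period;
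\item \emph{critical} if it is neither of these and contains a deep time;
\item \emph{ordinary} otherwise.
\end{itemize}
The first deep time of a critical block starts a bound period, and has the largest depth in the block. Periodic blocks contain no deep time. We put $\tilde\ell=0$ for periodic blocks, $\tilde\ell=\ell/10$ for bound blocks, and $\tilde\ell=\ell$ for the others. A block is \emph{forbidden} if it contains an early time. The \emph{score} of a block is $\sigma-\tilde\ell$, decreased by $\sigma^+=\max(\sigma,0)$ if the block is forbidden.

\begin{lemma}\label{score}
The sum of all scores is at least $(\gamma\gamma'-6\eps)Ln-C\log N$.
\end{lemma}

\begin{proof}
Each long visit gives rise to at most $L$ forbidden blocks that are not periodic. We charge their terms $\sigma^+$, at most $L^2\log M$ in total, to that visit. Apart from these terms, Lemma \ref{sym} bounds the scores from below as follows:
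\[
\begin{array}{ll}
\text{ordinary}&\gamma L1_{\cT}-2\pi\\
\text{periodic, forbidden}&-2\pi\\
\text{periodic, not forbidden}\quad&\lambda L/2-2\pi\\
\text{bound}&0.9\,S-2\pi\\
\text{critical}&-1.01\,R-C_L .
\end{array}
\]
By the definition of $\cU$, the terms $2\pi$ in the first three lines sum to at most $6\eps Ln+C\log N$. Leaving them aside, a long visit of length $m$ contributes at least
\[
(\theta m-L)\lambda L/2-L^2\log M\ge\gamma'Lm,
\]
if $m_0$ is large. By Lemma \ref{bound}, the bound and critical blocks of a bound period contribute at least
\[
0.9\,(1.49\,RL-\eps bL\log M)-6\eps Lb-L(1.01\,R+C_L)\ge RL/4\ge\gamma'L(b+L).
\]
Here we used $b\le3R/(2\lambda)$ and took $R_0$ large. Bound periods cut short by the end of the orbit cause an error $O(\log N)$. Thus we collect $\gamma'L$ for every block that is not ordinary, and also for every ordinary block that starts in $\cT$. At least $\gamma n-C\log N$ blocks start in $\cT$.
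\end{proof}

Keep only the blocks starting in the residue class modulo $L$ with the largest total score. Number them consecutively $0,\dots,\bar q-1$, and put
\[
c_j=\min_{j<k\le\bar q}(\sigma_j+\dots+\sigma_{k-1}).
\]
Block $j$, and each time in it, is \emph{used} if $c_j>0$ and the block is not forbidden. Used blocks have good symbols. With $u_j=\max(-c_j,0)$ and $u_{\bar q}=0$ we have $c_j=\sigma_j-u_{j+1}$, hence $c_j^+=\sigma_j-u_{j+1}+u_j$. Therefore $\sum c_j^+\ge\sum\sigma_j$, and also $c_j^+\le\sigma_j^+$. Lemma \ref{score} now gives
\begin{equation}\label{balance}
\sum_{j\text{ used}}c_j-\sum_j\tilde\ell_j\ge(\gamma\gamma'-6\eps)n-C\log N .
\end{equation}

\subsection{Resonances}

We group the blocks into \emph{units}. The periodic blocks of one long visit form a unit, whose \emph{size} $m$ is the length of the visit. Every other block is a unit of size $m=0$.

Let $\tau$ be a used time in a unit of size $m$. If $m>0$, then $\tau$ is late. If $m=0$, the orbit is outside $\{d\le r_0\}$ at some time in $[\tau,\tau+m_0]$. In both cases \eqref{exit} and \eqref{mstar} give $d(x_\tau)\ge cM^{-\theta m}$. Let $h$ be the power of $2$ with $c_Qd(x_\tau)/40<h\le c_Qd(x_\tau)/20$, and let $z\in h\ZZ/\ZZ$ be nearest to $x_\tau$. Given $m$, there are at most $C(1+m)$ possible pairs $(h,z)$. Also
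\begin{equation}\label{h}
h\ge M^{-\Lambda},\qquad h^{-s}\le Ce^{\lambda m/12}\le CN^{1/4}.
\end{equation}
On the support of $\chi_{h,z}$ we have $d\ge\frac{17}{20}d(x_\tau)$. By \eqref{per}, \emph{the times at which a pseudo-orbit lies in this support are more than $Q$ apart.}

\begin{definition}
Consider a run of consecutive units, with time counted from its beginning. A \emph{resonance} is a nonzero integer vector $(k_i)$, supported on the used times, with $|k_i|\le B$ and
\[
\Var\Big(\sum_ik_iG(x_i)\Big)^{1/2}\le\frac{\tau+1}N,\qquad\text{where }\tau=\max\{i:k_i\ne0\}.
\]
The points $x_i$ are held fixed in computing the variance.
\end{definition}

\begin{lemma}\label{unit}
A single unit has no resonance.
\end{lemma}

\begin{proof}
Suppose it has one, and take the pair $(h,z)$ attached to $\tau$. No earlier point $x_i$ of the unit lies in the support of $\chi_{h,z}$. For a single block this is because $Q>L$. In a periodic unit, $\tau-i$ would be a multiple of the period larger than $Q$, and \eqref{contr} would give $d(x_i)\le d(x_\tau)/2$. So \eqref{CS}, \eqref{law} and \eqref{h} yield $1\le|k_\tau|\le CN^{-3/4}\log N$, which is false.
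\end{proof}

We cut the orbit into \emph{segments} as follows. Start with one unit and add units one at a time. Stop when the length reaches $\eps^{-1}\log N$; the segment is then \emph{full}. Stop also if the next unit would create a resonance; the segment is then \emph{interrupted}. Begin the next segment with the next unit. Discard the unfinished last segment, which has length $O(\log N)$.

No segment has a resonance. We write a segment as $x_0,\dots,x_t$ with $t=qL$, and call $x_t$ its \emph{endpoint}. For an interrupted segment, $m$ denotes the size of the next unit. For a full segment, $m=0$.

The \emph{type} of a segment records $q$ and whether the segment is full. For each block it records the symbol and the following \emph{marks}: the kind of the block, whether it is used, whether it begins a unit, and the time and critical point of any bound period starting in it.

For an interrupted segment we also choose one resonance created by the next unit. Its time $\tau$ lies in that unit. The type then records in addition:
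\begin{itemize}
\item $m$, the symbols of the next unit, and which of its blocks are used;
\item the point of $\Pi$ near $x_t$, if $m>0$;
\item the pair $(h,z)$ attached to $\tau$, the set $I=\{i:k_i\ne0,\ x_i\in\operatorname{supp}\chi_{h,z}\}$, and the integers $(k_i)_{i\in I}$.
\end{itemize}

We consider all segments that arise in this way, from all $H\in\cK_\kappa$ and all orbits as in Subsection \ref{ss:bal}. This collection is not random. The next lemma is the reason for cutting at resonances.

\begin{lemma}\label{pin}
Two interrupted segments of the same type have endpoints within $C(t+m)\rho$ of each other.
\end{lemma}

\begin{proof}
Let $j$ be the block containing $\tau=\max I$. Any other $i\in I$ lies in a used block $j'<j$. The sums $\sigma_{j'}+\dots+\sigma_{k-1}$ are all positive, so iterating Lemma \ref{sym}(a) gives $\delta_{j'L}\le\max(w,e^{-(j-j')}\delta_{jL})$. Both blocks have good symbols, and therefore
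\[
\dist(x_i,x_i')\le C_L\big(\rho+e^{-(\tau-i)/L}\dist(x_\tau,x_\tau')\big).
\]
Let $\psi=\psi_{h,z}$. By \eqref{CS} and \eqref{law}, $|\sum_{i\in I}k_i\psi(x_i)|\le h^{-s}(\tau+1)/N$, and likewise for $x'$. The function $\psi$ has slope $1$ between $x_\tau$ and $x'_\tau$, and $|\psi'|$ is bounded by an absolute constant. Subtract the two relations and use that $I$ is $Q$-separated:
\[
\dist(x_\tau,x_\tau')\le Ch^{-s}(\tau+1)\rho+BC_L\sum_{l\ge1}e^{-lQ/L}\dist(x_\tau,x_\tau').
\]
For large $Q$ the last coefficient is at most $1/2$. Hence $\dist(x_\tau,x_\tau')\le Ce^{\lambda m/12}(t+m)\rho$ by \eqref{h}. If $m=0$, then $\tau$ lies in the block starting at $t$, and Lemma \ref{sym}(a) concludes the proof. If $m>0$, then $\tau$ is late, so $\tau-t\ge m/2$. Now \eqref{contr} supplies a factor $e^{-\lambda m/4}$.
\end{proof}

Divide each type into \emph{classes}, so that the endpoints in a class lie in an arc of length $w$. An interrupted type needs at most $C(t+m)$ classes. A full type needs at most $N\le e^{\eps t}$. For a class put
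\[
\hat c_j=\min_{j<k\le q}(\sigma_j+\dots+\sigma_{k-1}),\qquad
V=\sum_{j\text{ used}}\hat c_j-\sum_j\tilde\ell_j-8\eps(t+m),
\]
with sums over $0\le j<q$. Note that $\hat c_j\ge c_j$. A class is \emph{realized} if $H\in\cK_\kappa$ and some member of the class is an orbit of $F_N$.

\subsection{Probability and number of classes}

\begin{lemma}\label{prob}
If $B$ is large in terms of $L$, a class is realized with probability at most $C\exp(3\eps t-\sum_{j\text{ used}}\hat c_j)$.
\end{lemma}

\begin{proof}
Fix a member $(z_i)$ of the class, and let $\zeta>0$ be small in terms of $L$. By the Arzel\`a--Ascoli theorem, $\cK_\kappa$ is a finite union of sets on each of which $H'$ is within $\zeta$ of a fixed function $\beta$ with values in $[\kappa^{-1},\kappa]$. We treat one of these sets.

Suppose that the member $(x_i)$ is an orbit of $F_N$, and consider a used block $j$. Start from $\delta_t=w$ and iterate Lemma \ref{sym}(a) for the pair $x,z$. This gives
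\[
\delta_{jL}=w,\qquad\delta_{(j+1)L}\le we^{\sigma_j-\hat c_j}.
\]
Relabel the times of the block as $0,\dots,L-1$. Then $\dist(x_i,z_i)\le C_L\rho$, and we may define real numbers $y_i=N(H(x_i)-H(z_i))$ by local lifts. Since $x_i$ is a grid point,
\begin{equation}\label{phase}
y_i\equiv-NH(z_i)\pmod1 .
\end{equation}
The rounding rule says that $N\big(H(f(x_{i-1}))-H(x_i)\big)\in[0,1)$. We linearize it, with an error at most $C_L(\zeta+1/N)\le1/L$, and obtain
\begin{equation}\label{slab}
-\tfrac1L\le A_iy_{i-1}+e_i-y_i\le1+\tfrac1L\qquad(1\le i<L).
\end{equation}
Here $A_i=\beta(z_i)f'(z_{i-1})/\beta(z_{i-1})$ and $e_i=N\beta(z_i)(f(z_{i-1})-z_i)$ are not random. The bound at the end of the block gives
\begin{equation}\label{last}
|y_{L-1}|\le2\kappa Nw\,e^{\sigma_j-\hat c_j}/|f'(z_{L-1})| .
\end{equation}
Conditions \eqref{slab} and \eqref{last} define a parallelepiped $\Omega_j\subset\mathbb R^L$. The system is triangular, $Nw=\kappa e^{2\eps L}$, and $\prod_{i<L}|f'(z_i)|\ge e^{\sigma_j}$. Hence
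\[
\operatorname{vol}\Omega_j\le4e^2\kappa^4e^{2\eps L-\hat c_j}.
\]

The $L$ slabs defining $\Omega_j$ have widths bounded below. So for some $\zeta'>0$, independent of the class, the $\zeta'$-neighborhood of $\Omega_j$ has at most twice its volume. Choose $B$ so that the Fej\'er kernel on $(\mathbb R/\ZZ)^L$, of degree $B$ in each variable, has half of its mass within $\zeta'$ of $0$. Convolve twice this kernel with the indicator of the projected neighborhood. We get a trigonometric polynomial $\Theta_j\ge0$, which is at least $1$ on $\Omega_j\bmod\ZZ^L$ and has mean at most $4\operatorname{vol}\Omega_j\le e^{3\eps L-\hat c_j}$.

Let $\Theta=\prod_{j\text{ used}}\Theta_j$, a function of one variable for each used time. By \eqref{phase}, the probability to be estimated is at most $\EE\,\Theta\big((-NH(z_i))_i\big)$. As $\Theta\ge0$, its Fourier coefficients are bounded by its mean. The segment $z$ has no resonance, so each frequency $k\ne0$ with last nonzero index $\tau$ satisfies
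\[
\Big|\EE\,e^{2\pi\sqrt{-1}\,N\sum k_iH(z_i)}\Big|=e^{-2\pi^2N^2\Var(\sum k_iG(z_i))}\le e^{-(\tau+1)^2}.
\]
The expectation is thus at most the mean of $\Theta$ times $\sum_{l\ge0}(2B+1)^le^{-l^2}$.
\end{proof}

\begin{lemma}\label{count}
The sum of $\exp(-\sum_j\tilde\ell_j)$ over all classes with given $t$ and $m$ is at most $C\Lambda_*^{9/10}e^{4\eps(t+m)}$.
\end{lemma}

\begin{proof}
There are at most $16(1+L\#\Crit)$ choices of marks for a block. Together with a further factor $3$ for each block, this gives at most $e^{\eps t}$, as $L$ is large. A periodic unit has length at least $m_0/2$. So for large $m_0$ there are at most $e^{\eps t}$ choices for the points of $\Pi$ at which the periodic units begin.

Fix these data and sum over the symbols. An ordinary or critical block contributes a factor at most $1$, by \eqref{kraft}. A periodic block has at most two possible symbols. By Lemma \ref{bound}, a bound block has at most three if its bound period starts inside the segment.

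The remaining $q'$ bound blocks belong to one bound period, which started at most $C\Lambda_*$ steps before the segment. Their symbols form one of at most $C\Lambda_*3^{q'}$ words. By \eqref{kraft} and H\"older's inequality, the sum of $\prod e^{-\ell/10}$ over these words is at most $(C\Lambda_*3^{q'})^{9/10}$. So far we have the bound $C\Lambda_*^{9/10}e^{2\eps t}$.

A full type has at most $e^{\eps t}$ classes. For an interrupted type, there are at most $C6^{m/L}\le Ce^{\eps m}$ choices for the data of the next unit; when $m=0$ its only symbol is good. Since $I$ is $Q$-separated, the number of choices for $I$ and $(k_i)_{i\in I}$ is at most $C(1+2BQ)^{(t+m)/Q}\le Ce^{\eps(t+m)}$, for large $Q$. The pair $(h,z)$ and the class give a last factor $C(1+m)(t+m)\le Ce^{\eps(t+m)}$.
\end{proof}

\subsection{Conclusion}\label{ss:end}

\begin{proof}[Proof of Proposition \ref{main}]
Let $\mathcal Z$ be the sum of $e^V$ over the realized classes. By Lemmas \ref{prob} and \ref{count},
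\[
\EE\,\mathcal Z\le C\Lambda_*^{9/10}\sum_{t,m}e^{-\eps(t+m)}\le C\Lambda_*^{9/10}.
\]
Suppose that there is an orbit as in Subsection \ref{ss:bal}. The numbers $t+m$ of its segments add up to at most $2n$. By \eqref{balance}, their values $V$ add up to at least
\[
(\gamma\gamma'-22\eps)n-C\log N\ge\eps n .
\]
An arc of length $w$ contains at most $C$ grid points. So each class contains at most $C(1+n/\Lambda)\le Cn/\Lambda$ of these segments. Since $V\le e^V$, we get $\eps n\le C\mathcal Zn/\Lambda$, that is, $\mathcal Z\ge c\Lambda$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
For integers $s\ge2$, let $C_s\ge s$ be increasing constants given by Proposition \ref{main} with $\kappa=s$ and $\eta=1/s$. Let $s(\Lambda)$ be the largest $s$ with $C_s\le\log\Lambda$, or $2$ if there is none. Define
\[
\omega(n)=\min\Big\{\log n,\ \tfrac14\,s\Big(\frac{\log n}{2\log M}\Big)\Big\}.
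\]
Take an admissible coordinate and $h\ge M^{-\Lambda}$, so that $\omega(h^{-2})\le s(\Lambda)/4$. The Fourier coefficients of $\chi_{h,z}$ and $\psi_{h,z}$ are $O(he^{-\sqrt{hn}})$. In their squared norms, the terms with $n\le h^{-2}$ contribute $O(h^{-s(\Lambda)})$. The others contribute $O(\sum_ne^{-2n^{1/4}}n^{2\log n})=O(1)$. Hence \eqref{law} holds with $s=s(\Lambda)$ for all large $\Lambda$.

For fixed $\kappa,\eta$ and large $\Lambda$, the probability in Proposition \ref{main} is therefore at most $(\log\Lambda)\Lambda_*^{9/10}/\Lambda$. Sum over dyadic $\Lambda$ and let $\kappa\to\infty$ to get (i). For (ii), sum over dyadic $\Lambda\ge\frac12(\log N)^2$. These satisfy $\Lambda\ge\log\Lambda\log N$ when $N$ is large. On $\cK_\kappa$ we obtain the bound $O((\log N)^{-11/10}\log\log N)$, which is summable along powers of $2$ or $10$. The Borel--Cantelli lemma gives the last assertion.
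\end{proof}

\section{Short cycles and stability for all times}\label{sec:short}

A short cycle has the statistics of a periodic orbit of $f$, so we need to show that few points reach it. For a periodic point $p$ define
\[
\mathfrak m_k^p=\sum_{y\in f^{-k}(p)}|Df^k(y)|^{-1}\delta_y,\qquad E_l(y)=\min\{|Df^l(x)|:f^lx=y\},
\]
with $\min\emptyset=\infty$. Our last assumption is:
\begin{itemize}
\item[(A3)] For every periodic point $p$ and every $A>0$,
\[
\sup_k\mathfrak m_k^p(X)<\infty,\qquad\lim_{l\to\infty}\limsup_{k\to\infty}\mathfrak m_k^p\{E_l\le A\}=0.
\]
\end{itemize}
Every $C^2$ expanding circle map satisfies (A1)--(A3), by bounded distortion.

\begin{theorem}[Stability for all times]\label{all}
Let $f$ satisfy {\rm(A1)--(A3)}, and take a random coordinate as in Theorem \ref{long}. For $\eta>0$, let $\mathcal E_N$ be the set of $x\in\Gamma_N$ such that $(F_N^ix)_{n_0\le i<n_0+n}$ is $\eta$-wrong for some $n_0\ge0$ and some $n\ge(\log N)^3$. Then
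\[
\lim_{K\to\infty}\limsup_{N\to\infty}\PP(\#\mathcal E_N>K)=0 .
\]
\end{theorem}

We express this by saying that $\#\mathcal E_N$ is \emph{bounded in probability}. The main step is the following.

\begin{proposition}\label{basin}
Under {\rm(A1)--(A3)}, for every $Q$, the number of grid points attracted by cycles of length at most $Q$ is bounded in probability.
\end{proposition}

\begin{proof}
We may work on the event $H\in\cK_\kappa$. Take $\Pi$ and $r_0$ as in Subsection \ref{ss:pass}, so that \eqref{per} and \eqref{contr} hold. The sets $T_1=f^{-1}\Pi\setminus\Pi$ and $T_{k+1}=f^{-1}T_k$ are finite, pairwise disjoint and free of critical points.

Let $\mathcal G_0$ consist of the grid points whose whole orbit stays in $\{d\le r_0\}$. By \eqref{per} it contains the cycles in question. By \eqref{contr} it lies within $O(1/N)$ of $\Pi$. A point outside $\mathcal G_0$ that is mapped into $\mathcal G_0$ has $d>r_0$, so it lies within $C_1/N$ of $T_1$ for some constant $C_1$.

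Let $\mathcal G_1$ be the set of all grid points within $C_1/N$ of $T_1$, and put $\mathcal G_{k+1}=F_N^{-1}\mathcal G_k$. Then $\mathcal G_k$ lies within $C_k/N$ of $T_k$. If $\mathcal G_k$ is empty, the basins are contained in $\mathcal G_0\cup\dots\cup\mathcal G_{k-1}$, whose cardinality is bounded in terms of $k$. So it suffices to show
\begin{equation}\label{ext}
\lim_{k\to\infty}\limsup_{N\to\infty}\PP(\mathcal G_k\ne\emptyset)=0.
\end{equation}

\emph{The limit process.} A nontrivial linear combination of values of $G$ at distinct points is a nondegenerate Gaussian. By the Riemann--Lebesgue lemma, any finite family of phases $NH(y)\bmod1$ converges in law, jointly with $H$, to independent uniform variables $\phi_y$ that are independent of $H$.

Magnified by $N$ around $y$, the grid thus becomes the lattice $(\ZZ-\phi_y)/H'(y)$. The map $F_N$ becomes multiplication by $f'(y)$, followed by rounding down to the lattice at $f(y)$. Almost surely no lattice point falls on a boundary in this rule. Hence the number of points of $\mathcal G_k$ near $y\in T_k$ converges in law, jointly in $y$, to the corresponding number $Y_k(y)$ for the lattices. Put $Y_k=\sum_yY_k(y)$.

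Condition on $H$ and on the phases at $T_1,\dots,T_k$. The set that is rounded to the points counted by $Y_k(y)$ has length $Y_k(y)/H'(y)$. So the variables $Y_{k+1}(y')$ are independent, and if $f(y')=y$ the mean of $Y_{k+1}(y')$ is at most
\begin{equation}\label{mean}
Y_k(y)\,\frac{H'(y')}{H'(y)\,|f'(y')|}.
\end{equation}
Consequently $\EE\,Y_k(y)\le C|Df^k(y)|^{-1}$, and $\EE\,Y_k\le C$ by (A3).

\emph{Extinction.} Suppose that $Y_k\le K$ and that $E_l(y)>3\kappa^2K$ at every $y$ with $Y_k(y)>0$. By Markov's inequality, each variable in the next $l$ generations is at most $1+1/l$ times the bound \eqref{mean}, with conditional probability at least $1/(l+1)$. The number of sites concerned is bounded in terms of $K$ and $l$. So all these inequalities hold with conditional probability at least some $c(K,l)>0$. In that case $Y_{k+l}(x)\le e\kappa^2K/|Df^l(x)|<1$ at all these sites of $T_{k+l}$, and $Y_{k+l}=0$.

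The probabilities $\PP(Y_k>0)$ decrease, so $\PP(Y_k>0,\ Y_{k+l}=0)\to0$ as $k\to\infty$. Therefore the situation just described, with $Y_k>0$, has probability tending to $0$. It follows that
\[
\lim_k\PP(Y_k>0)\le\frac CK+C\sum_{p\in\Pi}\limsup_k\mathfrak m_k^p\{E_l\le3\kappa^2K\}.
\]
Letting $l\to\infty$ and then $K\to\infty$ proves \eqref{ext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Take $Q$ large, and then $N$ large. By Theorem \ref{long}, outside an event of small probability, no cycle longer than $Q$ and no simple orbit of length at least $(\log N)^2$ is $\eta/2$-wrong. Suppose that $x$ is not attracted by a cycle of length at most $Q$. Any window of its orbit consists of at most two simple orbits and some complete turns around a long cycle. If the window has length at least $(\log N)^3$, the simple pieces shorter than $(\log N)^2$ carry weight at most $2/\log N$. The set of acips is convex, so $x\notin\mathcal E_N$. Now apply Proposition \ref{basin}.
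\end{proof}

\section{The logistic family under numerical truncation}\label{sec:log}

Let $2<a<4$. Fix $0<\xi<1-a/4$ and put $X=[\xi,1-\xi]$. Then $f_a(X)\subset\operatorname{int}X$, and every orbit in $(0,1)$ enters $X$.

By Lyubich's theorem \cite{Ly}, almost every $f_a$ is either \emph{regular} (it has a hyperbolic attracting cycle) or \emph{stochastic} (it has an acip, which is unique). In both cases Lebesgue almost every orbit equidistributes to one physical measure $\mu_a$. The stochastic parameters have positive measure \cite{Ja}. The statistics produced by the computer, from a uniformly chosen initial grid point, are described by
\[
\mu_{a,N}=\lim_{n\to\infty}\frac1{n\,\#\Gamma_N}\sum_{x\in\Gamma_N}\sum_{i<n}\delta_{F_N^ix}.
\]

\begin{theorem}[Statistical stability of the logistic family]\label{logistic}
For Lebesgue almost every $a\in(2,4)$ there is a nondecreasing unbounded $\omega$ such that, in every $\omega$-admissible random coordinate,
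\[
\|\mu_{a,N}-\mu_a\|_W\longrightarrow0\qquad\text{in probability as }N\to\infty .
\]
If $a$ is stochastic and $\eta>0$, then moreover
\[
\sup_{n_0\ge0}\ \sup_{n\ge(\log N)^3}\Big\|\frac1n\sum_{i=n_0}^{n_0+n-1}\delta_{F_N^ix}-\mu_a\Big\|_W\le\eta
\]
for all $x\in\Gamma_N$ outside a set whose cardinality is bounded in probability.
\end{theorem}

We use the following known facts, valid for almost every stochastic map $f=f_a$ of $[0,1]$.
\begin{itemize}
\item The map is Collet--Eckmann: $|Df^n(v)|$ grows exponentially \cite{AM1}. The critical value $v$ lies in the basin of $\mu_a$, and its Lyapunov exponent equals that of $\mu_a$ \cite{AM2}. This is (A2).
\item For a Collet--Eckmann quadratic map, the exponents of periodic orbits are bounded below by a positive constant. The intervals of monotonicity of $f^k$ have length at most $Ce^{-\lambda'k}$, for some $\lambda'>0$ \cite{NS}. The infimum of the exponents over invariant measures equals the infimum over periodic orbits \cite[Main Theorem]{RL}. This gives (A1).
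\item For such a map there is $\beta>0$ with $|f^{-k}A|\le C|A|^\beta$ for all $k$ and all Borel sets $A$ \cite{NvS,BRSS}.
\end{itemize}

\begin{lemma}\label{A3}
These maps satisfy {\rm(A3)}.
\end{lemma}

\begin{proof}
An inverse branch $\varphi$ of an iterate of $f$ has positive Schwarzian derivative. So $|\varphi'|^{-1/2}$ is concave, and $|\varphi'|$ is convex. If $\varphi$ is defined on $B(y,r)$, then
\begin{equation}\label{conv}
|\varphi'(y)|\le|\varphi(B(y,r))|/(2r).
\end{equation}
For $y\in X$ this gives $E_l(y)\ge ce^{\lambda'l}\min(\xi,\dist(y,\{v_0,\dots,v_{l-1}\}))$. Hence, for large $l$, the set $\{E_l\le A\}$ is covered by $l$ intervals whose total length tends to $0$. It remains to prove
\begin{equation}\label{half}
\mathfrak m_k^p(U)\le C|U^{(k)}|^{1/2}\qquad(U\subset X),
\end{equation}
where $U^{(k)}$ is the $Ce^{-\lambda'k}$-neighborhood of $U$.

Put $\varrho_0=\xi$ and $\varrho_j=|p-v_{j-1}|>0$ for $j\ge1$. Then $\varrho_j\ge e^{-o(j)}$. Otherwise the critical orbit would, infinitely often, spend a fixed proportion of its time in a shrinking neighborhood of the orbit of $p$, and $\mu_a$ would have an atom.

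For a branch $\varphi$ of $f^{-k}$ at $p$, let $r\le\xi$ be maximal such that $\varphi$ extends diffeomorphically to $B(p,r)$. If $r=\xi$, give the branch the label $0$. Otherwise, for some $1\le j\le k$, the interval $f^{k-j}\varphi(B(p,r))$ has the critical point $1/2$ as an endpoint. Give the branch the label $j$. Then $r=\varrho_j$. Since $f^j$ is monotone on that interval,
\[
\varphi(B(p,\varrho_j))\subset f^{-(k-j)}B(\tfrac12,Ce^{-\lambda'j}).
\]
For a given label $j\ge0$ the intervals $\varphi(B(p,\varrho_j))$ are disjoint, so their total length is at most $Ce^{-\beta\lambda'j}$. Those with $\varphi(p)\in U$ lie in $U^{(k)}$. By \eqref{conv},
\[
\mathfrak m_k^p(U)\le\sum_{j\ge0}\frac{\min(|U^{(k)}|,Ce^{-\beta\lambda'j})}{2\varrho_j}\le C|U^{(k)}|^{1/2}\sum_{j\ge0}e^{-\beta\lambda'j/2+o(j)},
\]
which is \eqref{half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{logistic}]
For almost every stochastic parameter, Theorem \ref{all} applies and $\mu_a$ is the only acip. This is the second assertion, and it implies the first.

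Let $a$ be regular, and fix any diffeomorphism $H$. The basin of the attracting cycle is open and has full measure. Choose a finite union of closed intervals in it, of nearly full measure in $X$. For large $N$, the computed orbits starting there enter any prescribed neighborhood of the cycle in bounded time, and follow the cycle from then on. Hence $\mu_{a,N}\to\mu_a$.
\end{proof}

\begin{remark}
The exceptional points cannot be removed. Let $p=1-1/a$ be the fixed point of $f_a$ in $X$, and put $y=N(H(x)-H(p))$ for a grid point $x$ near $p$. In the limit, $x$ is fixed by $F_N$ exactly when $(f_a'(p)-1)y\in[0,1)$. The phase $NH(p)\bmod1$ is asymptotically uniform. So, given $H'>0$, such a point exists with probability tending to $1/(a-1)$. In contrast with the circle diffeomorphisms of \cite{GS}, it is therefore false that all invariant measures of the discretizations approach the physical measure.
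\end{remark}

\end{document}
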